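\documentclass[12pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,mathtools}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\pa}{\partial}
\newcommand{\pb}{\bar{\partial}}
\newcommand{\en}{\varepsilon}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\hOp}{\hat{\mathcal{O}}}
\newcommand{\Inst}{\mathcal{I}}
\newcommand{\ccor}[1]{\langle #1\rangle}
\DeclareMathOperator{\Pf}{Pf}

\title[A short proof of Ising bosonization]{A short proof of bosonization for the critical Ising model on multiply connected planar domains}
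\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bayraktaroglu, Izyurov, Virtanen and Webb proved that the squared correlations of primary fields of the critical Ising model, in a finitely connected domain with wired and free boundary arcs, are correlations of the compactified Gaussian free field. We give a short proof of their theorem in full generality.

We show that an explicit Coulomb gas sum solves the boundary value problem of the Ising fermion. Each condition is checked either term by term or by re-indexing the sum. The proof uses no theta functions, no Hejhal--Fay identity and no degeneration of Riemann surfaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The correlations of the critical planar Ising model have conformally covariant scaling limits. This was predicted by Belavin, Polyakov and Zamolodchikov \cite{BPZ}. Chelkak, Hongler and Izyurov proved it for spins in simply connected domains \cite{CHI1}, and then for all primary fields in finitely connected ones \cite{CHI2}. They describe the limits through Riemann boundary value problems, which determine the answer but in general do not display it.

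Closed formulae come from \emph{bosonization}, the principle that two independent copies of the model are described by one free bosonic field. Physicists used it to compute the correlations in the plane, on the torus and in the half-plane \cite{DSZ,BG}, and Dub\'edat found an exact version on the lattice \cite{Dub}. In finitely connected domains, the bosonization identities are a theorem of Bayraktaroglu, Izyurov, Virtanen and Webb \cite{BIVW}. Later work treats the torus \cite{BI}, the near-critical model \cite{PVW}, and couplings of the magnetization field with the free field \cite{AHL}.

The proof in \cite{BIVW} adds a handle to the Schottky double for each spin, disorder and free arc. It applies an identity of Hejhal \cite{Hejhal} and Fay \cite{Fay} for the square of the Szeg\H{o} kernel, and then shrinks the handles. This requires theta characteristics and their dictionary with spin structures, the asymptotics of degenerating period matrices, and a separate argument at the zeros of the correlations. The same route is taken in \cite{BI}, which also names the obstacle to a direct verification: one must show that the candidate for the \emph{squared} fermionic correlation has only zeros of even order.

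In this article we avoid the obstacle by writing down the square root. The resulting proof takes place inside the domain. Besides the description of the Ising correlations in \cite{CHI2}, it needs only classical facts: Koebe's theorem, Green's formula, Schwarz reflection and the Cauchy determinant.

\subsection{The setup and the main result}

Let $\Omega$ be a bounded finitely connected domain with no one-point boundary components. Its boundary is split into finitely many \emph{wired} and \emph{free} arcs, and a whole component may form one arc. We write $\ccor{\Op_{z_1}\dots\Op_{z_N}}$ for the continuous Ising correlations of \cite[Section 5]{CHI2}. Here the points $z_a\in\Omega$ are distinct, and each field is a spin $\sigma$, a disorder $\mu$, an energy $\en$, or one of the fermions $\psi,\psi^\star$. The correlations are defined up to sign. Everything we use about them is listed in Section \ref{sec:ising}.

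The compactified free field is $\Phi=\varphi+\xi$. The Gaussian part $\varphi$ has as its covariance the Dirichlet Green's function
\[
G(z,x)=-\log|z-x|+g(z,x).
\]
The instanton component $\xi$ is independent of $\varphi$, and we work with $\theta=\sqrt2\,\xi$. It ranges over the set $\Inst$ of bounded harmonic functions such that:
\begin{itemize}
\item $\theta$ is constant on each arc, with value in $2\pi\Z$ on wired arcs and in $\pi+2\pi\Z$ on free ones;
\item the wired arcs of one boundary component share a value, and the values on neighbouring arcs differ by $\pm\pi$;
\item on one marked arc, $\theta$ equals $0$ if that arc is wired and $\pi$ if it is free.
\end{itemize}
Its law is determined by
\begin{equation}\label{eq:law}
\frac{\P(\theta')}{\P(\theta)}=\exp\Big(-\frac1{8\pi}\int_\Omega\big(|\nabla\theta'|^2-|\nabla\theta|^2\big)\Big).
\end{equation}
The integral converges, because all jumps have the same size and so the leading singularities cancel. This is the weighting by regularized Dirichlet energy used in \cite{BIVW}, whose counterterm does not depend on $\theta$.

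The correlations of $V_t={:}e^{\ii\sqrt2\,t\Phi}{:}$ are defined by
\begin{equation}\label{eq:V}
\Big\langle\prod_a V_{t_a}(z_a)\Big\rangle=\exp\Big(-2\sum_{a<c}t_at_cG(z_a,z_c)-\sum_a t_a^2g(z_a,z_a)\Big)\,\E\, e^{\ii\sum_a t_a\theta(z_a)}.
\end{equation}
The other bosonic correlations are obtained from \eqref{eq:V} by linearity and differentiation, as in the last column of the following table. This is the definition of \cite{BIVW}, with $\gamma=\ii\sqrt2\,t$.

\medskip
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|}
\hline
$\Op$ & $\hOp$ & in terms of $V_t$\\
\hline
$\sigma$ & $\sqrt2\,{:}\cos(\Phi/\sqrt2){:}$ & $(V_{1/2}+V_{-1/2})/\sqrt2$\\
$\mu$ & $\sqrt2\,{:}\sin(\Phi/\sqrt2){:}$ & $(V_{1/2}-V_{-1/2})/(\ii\sqrt2)$\\
$\en$ & $-\frac12\,{:}|\nabla\Phi|^2{:}$ & $\frac12\,\pa_t^2\,\pa\pb V_t|_{t=0}$\\
$\psi$ & $2\sqrt2\,\ii\,\pa\Phi$ & $2\,\pa_t\,\pa V_t|_{t=0}$\\
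$\psi^\star$ & $-2\sqrt2\,\ii\,\pb\Phi$ & $-2\,\pa_t\,\pb V_t|_{t=0}$\\
\hline
\end{tabular}
\end{center}
\medskip

\begin{thm}[{\cite[Theorem 1.1]{BIVW}}]\label{th:main}
Suppose that the number of fields of types $\sigma,\psi,\psi^\star$ is even, and that the number of fields of types $\mu,\psi,\psi^\star$ is even. Then
\begin{equation}\label{eq:main}
\ccor{\Op_{z_1}\dots\Op_{z_N}}^2=\ccor{\hOp_{z_1}\dots\hOp_{z_N}}.
\end{equation}
\end{thm}

Under a conformal map $\Psi$, the Green's function and the law \eqref{eq:law} are invariant, and $V_t$ acquires the factor $|\Psi'|^{t^2}$. Hence the five fields in the table acquire the factors $|\Psi'|^{1/4}$, $|\Psi'|^{1/4}$, $|\Psi'|^2$, $\Psi'$, $\overline{\Psi'}$. These are the squares of the Ising covariance factors \cite[Theorem 5.20]{CHI2}. By Koebe's theorem \cite{Conway}, we may and do assume that $\Omega$ is bounded by disjoint circles.

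Changing the marked arc adds a multiple of $2\pi$ to each $\theta$. This does not affect \eqref{eq:main}, since the total number of spins and disorders is even. We mark an arc of the outer circle, a wired one if possible.

\subsection{Outline of the proof}

For even $n\ge0$ and distinct $v_1,\dots,v_n\in\Omega$, put
\[
\Sigma=\sigma_{v_1}\dots\sigma_{v_n},\qquad S=\ccor{\Sigma},\qquad \hat S=\ccor{\hat\Sigma}.
\]
The core of the proof is the following statement, which involves no division.

\begin{thm}\label{th:core}
For even $m$ and distinct $w_1,\dots,w_m\in\Omega\setminus\{v_1,\dots,v_n\}$,
\[
\hat S\,\ccor{\psi_{w_1}\dots\psi_{w_m}\Sigma}^2=S^2\,\ccor{\hat\psi_{w_1}\dots\hat\psi_{w_m}\hat\Sigma}.
\]
\end{thm}

In Section \ref{sec:ope} we deduce Theorem \ref{th:main} from Theorem \ref{th:core} by fusing fields. To prove Theorem \ref{th:core}, we define a function $F_m$ as an explicit sum over $\theta\in\Inst$ and signs $\nu\in\{\pm1\}^n$, and show that it solves the boundary value problem of the Ising fermion. The condition on the arcs holds term by term. Each remaining condition is a symmetry of the sum:
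\begin{itemize}
\item going around a hole shifts the value of $\theta$ on that hole by $2\pi$;
\item the condition at the ends of a free arc exchanges the two possible values of $\theta$ on that arc;
\item the condition at $v_j$ flips $\nu_j$.
\end{itemize}
The first two are instances of one identity, proved in Section \ref{sec:shift}. Section \ref{sec:gas} carries out the verification and concludes that $F_m$ is a determinant of Ising correlations. In Section \ref{sec:end} we merge the arguments of $F_m$ in pairs, which gives Theorem \ref{th:core}.

Several of the ideas are classical. The sum $F_m$ is a correlation of the vertex operators that represent a Dirac fermion \cite{Man}; see \cite{ABMNV,VV} for compact surfaces and \cite{KM} for planar domains. On a compact surface, the counterpart of our Proposition \ref{prop:det} is Fay's determinantal identity \cite{Fay}, which Raina \cite{Raina} derived from the uniqueness of fermionic correlations. Basok \cite{Basok} relates determinantal correlations to the compactified field in the dimer model. From \cite{BIVW} we take the residue argument of Lemma \ref{lem:unique} and the comparison of operator product expansions, including the step through logarithmic derivatives, which goes back to \cite{CHI1}. The authors of \cite{BIVW} also suggested that their limiting Hejhal--Fay identity should admit a direct proof. Our contribution is the direct verification in Sections \ref{sec:shift} and \ref{sec:gas}, and the reduction to spins and fermions, in which no bosonic correlation needs to be non-zero.

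\section{Operator product expansions: Theorem \ref{th:core} implies Theorem \ref{th:main}}\label{sec:ope}

\subsection{The Ising correlations}\label{sec:ising}

Orient $\pa\Omega$ so that $\Omega$ lies on its left, and let $\tau$ be the unit tangent. A \emph{spinor} is a two-valued function on $\Omega\setminus\{v_1,\dots,v_n\}$ that becomes single-valued when multiplied by $\prod_j(z-v_j)^{1/2}$.

\begin{defn}\label{def:adm}
A meromorphic spinor $f$ with finitely many poles is \emph{admissible} if:
\begin{enumerate}
\item[(a)] it extends continuously to the open arcs, with $\bar f=\tau f$ on the wired ones and $\bar f=-\tau f$ on the free ones;
\item[(b)] at each $v_j$, the function $(z-v_j)^{1/2}f(z)$ has a limit in $e^{\ii\pi/4}\R$;
\item[(c)] for each free arc with endpoints $b,b'$, the function $f(z)\sqrt{(z-b)(z-b')}$, continued along the arc, has opposite limits at $b$ and at $b'$.
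\end{enumerate}
\end{defn}

Conditions (a) and (c) are the standard boundary conditions of \cite[Definition 3.3]{CHI2}; note that (c) is invariant under M\"obius maps. Admissible spinors form a real vector space.

We use the following facts from \cite[Sections 5.1--5.2, Proposition 5.18, Theorems 6.1--6.3]{CHI2}. All of them are also inputs of the proof in \cite{BIVW}.

\begin{enumerate}
\item[(I1)] $S$ is a positive, symmetric, continuously differentiable function of $v_1,\dots,v_n$, and $S=1$ for $n=0$.

\item[(I2)] Put $K(z,w)=\ccor{\psi_z\psi_w\Sigma}/(2S)$ and $K^\star(z,w)=\ccor{\psi_z\psi^\star_w\Sigma}/(2S)$. For $\eta\in\C$, the spinor
\[
f^{[\eta]}_w=\bar\eta K(\cdot,w)+\eta K^\star(\cdot,w)
\]
is admissible, and it is holomorphic except for a simple pole at $w$ with residue $\bar\eta$. Moreover, $K(z,w)=-K(w,z)=(z-w)^{-1}+O(z-w)$.

\item[(I3)] The correlation of $\Sigma$ with an even number of fermions, divided by $S$, is the Pfaffian of the corresponding two-fermion ratios. It is real if all the fermions have the form $\frac12(\bar\eta\psi+\eta\psi^\star)$.

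\item[(I4)] For any string $\Op$ of fields at other points, as $z\to v$ and up to an overall sign,
\begin{align}
\ccor{\psi_z\sigma_v\Op}&=e^{\ii\pi/4}(z-v)^{-1/2}\big(\ccor{\mu_v\Op}+o(1)\big),\label{eq:I-ps}\\
\ccor{\psi_z\mu_v\Op}&=e^{-\ii\pi/4}(z-v)^{-1/2}\big(\ccor{\sigma_v\Op}+4(z-v)\pa_v\ccor{\sigma_v\Op}+o(z-v)\big),\label{eq:I-pm}\\
\ccor{\psi_z\psi^\star_v\Op}&=-2\ii\,\ccor{\en_v\Op}+o(1),\label{eq:I-pp}\\
\ccor{\sigma_z\sigma_v\Op}&=|z-v|^{-1/4}\big(\ccor{\Op}+o(1)\big).\label{eq:I-ss}
\end{align}
\end{enumerate}

By (I3), replacing $\psi_z$ by $\psi^\star_z$ conjugates a correlation whose other fields are spins and real fermions. Together with (I2), condition (a) and linearity, this gives, for any string $\Op$ of spins and fermions,
\begin{equation}\label{eq:I-bdry}
\ccor{\psi^\star_z\Op}\text{ is antiholomorphic in $z$, and equals }\pm\tau\ccor{\psi_z\Op}\text{ on the open arcs.}
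\end{equation}

\begin{lem}\label{lem:unique}
An admissible spinor $f$ without poles is zero.
\end{lem}

\begin{proof}
Apply the residue theorem to the single-valued form $f f_w^{[\eta]}\,dz$, bypassing the endpoints of the free arcs along small half-circles. By (a), the form is real along the arcs. By (b), its residues at the points $v_j$ are purely imaginary. By (c), the contributions of the two half-circles belonging to one free arc cancel in the limit. Therefore $2\pi\ii\,\bar\eta f(w)\in\R$ for every $\eta\in\C$, and $f(w)=0$.
\end{proof}

\subsection{The bosonic expansions}

Let $h_1,\dots,h_d$ be the harmonic measures of the inner circles. Every $\theta\in\Inst$ has the form $\theta_0+2\pi\sum_k p_kh_k$, with $p\in\Z^d$ and $\theta_0$ in a finite set, and \eqref{eq:law} gives $\P(\theta)=O(e^{-c|p|^2})$ for some $c>0$. The $h_k$ are smooth up to the boundary. In every sum over $\theta$ below, the remaining factor therefore differs from that of $\theta_0$ by at most $e^{O(|p|)}$, uniformly in the limits we take. So we may differentiate these sums and pass to limits term by term.

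\begin{lem}\label{lem:ope}
Inside a correlation with any string of bosonic fields at other points, as $z\to v$,
\begin{align}
\hat\psi_z\hat\sigma_v&=\ii(z-v)^{-1}\big(\hat\mu_v+o(1)\big),\label{eq:B-ps}\\
\hat\psi_z\hat\mu_v&=-\ii(z-v)^{-1}\big(\hat\sigma_v+4(z-v)\pa_v\hat\sigma_v+o(z-v)\big),\label{eq:B-pm}\\
\hat\psi_z\hat\psi^\star_v&=-4\hat\en_v+o(1),\label{eq:B-pp}\\
\hat\sigma_z\hat\sigma_v&=|z-v|^{-1/2}\big(1+o(1)\big).\label{eq:B-ss}
\end{align}
Moreover, $\hat\psi^\star_z$ is antiholomorphic in $z$, and equals $\tau^2\hat\psi_z$ on the open arcs.
\end{lem}

\begin{proof}
Take the other fields to be $V_{t_a}(z_a)$, fix $\theta$, and put $u=\ii\theta-2\sum_at_aG(\cdot,z_a)$. Up to a factor independent of $s,t,z,v$, the contribution of $\theta$ to the correlation with $V_s(z)V_t(v)$ is
\[
\exp\big(su(z)+tu(v)-s^2g(z,z)-t^2g(v,v)-2stG(z,v)\big).
\]
It suffices to treat this one term. Indeed, the expansions below are Taylor expansions of functions that are real-analytic also in $t_a$ and $z_a$, so they survive the operations in the table.

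Taking $s,t=\pm\frac12$ gives \eqref{eq:B-ss}. Since $g$ is symmetric,
\[
\hat\psi_zV_t(v)=\Big(\frac{2t}{z-v}+2\pa u(z)-4t\,\pa_zg(z,v)\Big)V_t(v)=\frac{2t}{z-v}V_t(v)+\frac2t\,\pa_vV_t(v)+O(z-v),
\]
and $t=\pm\frac12$ gives \eqref{eq:B-ps} and \eqref{eq:B-pm}. Next,
\[
\hat\psi_z\hat\psi^\star_v=-4\big(\pa u(z)\,\pb u(v)-2\pa_z\pb_vg(z,v)\big),\qquad
\hat\en_v=\tfrac12\pa_v\pb_v\big(u(v)^2-2g(v,v)\big).
\]
These give \eqref{eq:B-pp}, because $u$ is harmonic and $g$ is harmonic in each variable and symmetric. Finally, $\hat\psi_z=2\pa u(z)$ and $\hat\psi^\star_z=-2\pb u(z)$. As $u$ is constant on each arc, $\tau\pa u+\bar\tau\pb u=0$ there.
\end{proof}

\subsection{Proof of Theorem \ref{th:main} given Theorem \ref{th:core}}

Let $\Op$ be a string satisfying the parity conditions, and let $v_1,\dots,v_n$ be the positions of its spins and disorders. Then $n$ is even. We first show that
\begin{equation}\label{eq:cross}
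\hat S\,\ccor{\Op}^2=S^2\,\ccor{\hOp}.
\end{equation}

If $\Op$ contains only $\sigma$ and $\psi$, this is Theorem \ref{th:core}. Now replace the fields $\psi_z$ by $\psi^\star_z$ one at a time. By \eqref{eq:I-bdry} and Lemma \ref{lem:ope}, a replacement multiplies the boundary values of both sides of \eqref{eq:cross} by $\tau^2$. The difference of the two sides is then antiholomorphic in $z$ and vanishes on an arc, so it is zero. Thus \eqref{eq:cross} holds for all strings of spins and fermions.

Fusing $\psi_z$ with $\psi^\star_v$ creates an energy, and preserves \eqref{eq:cross} by \eqref{eq:I-pp} and \eqref{eq:B-pp}. Fusing $\psi_z$ with $\sigma_v$ creates a disorder, and preserves \eqref{eq:cross} by \eqref{eq:I-ps} and \eqref{eq:B-ps}. By the parity conditions, $\Op$ arises in this way from $\Sigma$ and an even number of fermions. This proves \eqref{eq:cross}.

It remains to show that $\hat S=S^2$, which is clear for $n=0$. For $n\geq2$, apply \eqref{eq:cross} to $\psi_z\mu_{v_1}\sigma_{v_2}\dots\sigma_{v_n}$ and let $z\to v_1$. By \eqref{eq:I-pm} and \eqref{eq:B-pm},
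\[
\hat S\,\big(S^2+4(z-v_1)\,\pa_{v_1}(S^2)\big)=S^2\big(\hat S+4(z-v_1)\,\pa_{v_1}\hat S\big)+o(z-v_1).
\]
Hence $\pa_{v_1}(\hat S/S^2)=0$. The ratio $\hat S/S^2$ is real and symmetric, and the space of configurations is connected, so the ratio is a constant $c_n$. Letting $v_1\to v_2$ and using \eqref{eq:I-ss} and \eqref{eq:B-ss}, we get $c_n=c_{n-2}=\dots=c_0=1$. Since $S>0$, identity \eqref{eq:cross} becomes \eqref{eq:main}. \qed

\section{Shifting the instanton component}\label{sec:shift}

\subsection{Charges}

A \emph{charge} is a finite linear combination of the functionals
\[
\delta_x(u)=u(x),\qquad \lambda_\gamma(u)=\int_\gamma\pa u\,dz,
\]
which act on complex-valued harmonic functions in $\Omega$. Here $x\in\Omega$, and $\gamma$ is a piecewise smooth path, which matters only through its homology class relative to its endpoints. For a kernel harmonic in each variable, such as $g$, we write $g[\ell,\ell']$ for the result of applying $\ell$ in the first variable and $\ell'$ in the second. Put
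\begin{equation}\label{eq:W}
W_\theta(\ell)=\P(\theta)\exp\big(\ii\ell(\theta)-g[\ell,\ell]\big),\qquad \chi(\ell)=\sum_{\theta\in\Inst}W_\theta(\ell).
\end{equation}
In this notation, \eqref{eq:V} reads
\begin{equation}\label{eq:Vchi}
\Big\langle\prod_aV_{t_a}(z_a)\Big\rangle=\prod_{a<c}|z_a-z_c|^{2t_at_c}\cdot\chi\Big(\sum_at_a\delta_{z_a}\Big).
\end{equation}

We will need paths that reach the boundary, and hence the following standard fact.

\begin{lem}\label{lem:green}
Let $\Gamma$ be a boundary circle, and let $\tilde z$ be the reflection of $z$ in $\Gamma$. For $z$ near $\Gamma$,
\[
g(z,x)=\log|x-\tilde z|+R(z,x),
\]
where $R$ is smooth up to $\Gamma$ in both variables and vanishes for $z\in\Gamma$. In particular, $\pa_z\pa_xg$ and $\pb_z\pb_xg$ are continuous on $(\Omega\cup\Gamma)^2$.
\end{lem}

\begin{proof}
Let $\Gamma=\{|z-o|=\varrho\}$. The Green's function of the side of $\Gamma$ containing $\Omega$ is $G_\Gamma(z,x)=\log\frac{|z-o||x-\tilde z|}{\varrho|x-z|}$. The difference $G-G_\Gamma$ is harmonic in each variable and vanishes when either variable is on $\Gamma$. By the maximum principle in $x$, it is bounded for $z$ near $\Gamma$. So it extends smoothly by reflection in both variables, and we take $R=G-G_\Gamma+\log(|z-o|/\varrho)$. The last claim holds because $\tilde z$ is antiholomorphic in $z$, so that $\pa_z\pa_x\log|x-\tilde z|=0$.
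\end{proof}

Consequently, $g[\ell,\ell']$ stays defined and continuous when the paths in $\ell$ and $\ell'$ reach $\Gamma$ or run along it.

\subsection{The shift identity}

Let $C$ be either an inner boundary circle or a free arc with two endpoints. Let $h$ be its harmonic measure, and put
\[
L(x)=\int_C\frac{dz}{z-x},\qquad U^\pm_\theta(\ell)=\P(\theta)\exp\Big(\ell\big(\ii\theta\pm\tfrac12L\big)-g[\ell,\ell]\Big).
\]
If $C$ is a circle, then $L=0$ in $\Omega$ and $U_\theta^\pm=W_\theta$. In that case we compute $\lambda_C$ along a slightly larger circle, inside $\Omega$.

\begin{lem}\label{lem:shift}
Suppose that both $\theta$ and $\theta'=\theta+2\pi h$ belong to $\Inst$. Then, for every charge $\ell$,
\begin{equation}\label{eq:shift}
U^+_\theta(\ell+\lambda_C)=U^-_{\theta'}(\ell).
\end{equation}
If $C$ is a free arc with two endpoints, both sides remain defined, continuous and equal when the paths of $\ell$ reach the closed arc or run along it.
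\end{lem}

\begin{proof}
Write $\lambda=\lambda_C$, and let $\pa_{\mathrm n}$ be the outer normal derivative. For $u$ constant along $C$, we have $\pa u\,dz=\frac\ii2\,\pa_{\mathrm n}u\,|dz|$ on $C$. Since $h(x)=-\frac1{2\pi}\int_C\pa_{\mathrm n}G(z,x)\,|dz|$, this gives
\[
\phi(x):=\lambda\big(g(\cdot,x)\big)=-\pi\ii\,h(x)+\tfrac12L(x).
\]
Put $\theta^\circ=\theta+\pi h$. Then
\begin{equation}\label{eq:mid}
\ii\theta+\tfrac12L=\ii\theta^\circ+\phi,\qquad \ii\theta'-\tfrac12L=\ii\theta^\circ-\phi.
\end{equation}
If $C$ has endpoints, then $\theta^\circ$ has no jumps there, so it extends harmonically across the closed arc. Also $\pa\phi$ is continuous up to the closed arc, by Lemma \ref{lem:green}. So everything in \eqref{eq:shift} is defined and continuous as claimed.

By \eqref{eq:law} and Green's formula,
\begin{equation}\label{eq:ratio}
\frac{\P(\theta')}{\P(\theta)}=\exp\Big(-\frac12\int_\Omega\nabla h\cdot\nabla\theta^\circ\Big)=\exp\big(\ii\lambda(\theta^\circ)\big).
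\end{equation}
Here we bypass each jump point $b$ of $\theta^\circ$ along a small half-circle. This is harmless, since $\nabla\theta^\circ=O(|z-b|^{-1})$ and $h=h(b)+O(|z-b|)$ there.

Finally, $g[\ell+\lambda,\ell+\lambda]=g[\ell,\ell]+2\ell(\phi)+\lambda(\phi)$, and therefore
\[
(\ell+\lambda)(\ii\theta^\circ+\phi)-g[\ell+\lambda,\ell+\lambda]=\ell(\ii\theta^\circ-\phi)-g[\ell,\ell]+\ii\lambda(\theta^\circ).
\]
By \eqref{eq:mid} and \eqref{eq:ratio}, this is \eqref{eq:shift}.
\end{proof}

\begin{cor}\label{cor:period}
For every charge $\ell$ and every loop $\gamma$ in $\Omega$, we have $\chi(\ell+\lambda_\gamma)=\chi(\ell)$.
\end{cor}

\begin{proof}
For an inner circle $C$, the map $\theta\mapsto\theta+2\pi h$ permutes $\Inst$, so we can sum \eqref{eq:shift} over $\theta$. The inner circles generate the homology of $\Omega$.
\end{proof}

\section{The Coulomb gas and the boundary value problem}\label{sec:gas}

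Fix a simply connected domain $D\subset\Omega\setminus\{v_1,\dots,v_n\}$. Let $m\ge0$ be any integer, let $z_1,\dots,z_m,w_1,\dots,w_m\in D$ be distinct, and let $\gamma_a$ be a path in $D$ from $w_a$ to $z_a$. For $\nu\in\{\pm1\}^n$, put
\begin{align*}
\ell_\nu&=\sum_a\lambda_{\gamma_a}+\frac12\sum_j\nu_j\delta_{v_j},\\
A_\nu&=2^{-n/2}\det\Big[\frac1{z_a-w_c}\Big]_{a,c=1}^m\ \prod_{a,j}\Big(\frac{z_a-v_j}{w_a-v_j}\Big)^{\nu_j/2}\prod_{j<k}|v_j-v_k|^{\nu_j\nu_k/2},
\end{align*}
where the powers are continued along $\gamma_a$ from the value $1$. Define
\begin{equation}\label{eq:F}
F_m(z_1,\dots,z_m;w_1,\dots,w_m)=\sum_\nu A_\nu\,\chi(\ell_\nu).
\end{equation}
By \eqref{eq:Vchi}, $F_0=\hat S$. On $D\times D$ we use the branch of $K$ with $K(z,w)\sim(z-w)^{-1}$.

\begin{prop}\label{prop:det}
We have $F_m=\hat S\,\det[K(z_a,w_c)]_{a,c=1}^m$.
\end{prop}

For $m\geq1$, we regard $F_m$ as a function $F(z)$ of $z=z_1$, and let $\gamma_1$ be any path in $\Omega\setminus\{v_1,\dots,v_n\}$ from $w_1$ to $z$. Cauchy's formula
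\begin{equation}\label{eq:cauchy}
\det\Big[\frac1{z_a-w_c}\Big]=\frac{\prod_{a<c}(z_a-z_c)(w_c-w_a)}{\prod_{a,c}(z_a-w_c)}
\end{equation}
shows that
\begin{equation}\label{eq:Az}
A_\nu=c_\nu\,r(z)\prod_j(z-v_j)^{\nu_j/2},\qquad r(z)=\frac{\prod_{a\ge2}(z-z_a)}{\prod_{a\geq1}(z-w_a)},
\end{equation}
with $c_\nu\neq0$ independent of $z$. We give $F$ an antiholomorphic companion:
\begin{equation}\label{eq:Fstar}
F^\star(z)=\sum_\nu A^\star_\nu\,\chi(\ell_\nu-\delta_z),\qquad A^\star_\nu=\frac{\ii\,A_\nu}{r(z)\prod_j|z-v_j|^{\nu_j}}.
\end{equation}

\begin{lem}\label{lem:adm}
For every $\eta\in\C$, the function $f=\bar\eta F+\eta\overline{F^\star}$ is an admissible spinor. The spinor $\overline{F^\star}$ has no poles, and $F$ has at most simple poles, at $w_1,\dots,w_m$.
\end{lem}

\begin{proof}
\emph{Monodromy and poles.} By Corollary \ref{cor:period}, $\chi(\ell_\nu)$ and $\chi(\ell_\nu-\delta_z)$ are single-valued functions of $z\in\Omega$. The first is holomorphic. The second is antiholomorphic, because
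\begin{equation}\label{eq:anti}
(\lambda_{\gamma_1}-\delta_z)(u)=-u(w_1)-\int_{\gamma_1}\pb u\,d\bar z.
\end{equation}
By \eqref{eq:Az}, $\overline{A^\star_\nu}$ is a constant times $\prod_j(z-v_j)^{-\nu_j/2}$. So $F$ and $\overline{F^\star}$ are spinors with the stated poles.

\medskip
\emph{Condition} (a). Let $z$ tend to a point $\zeta$ of an open arc. By Lemma \ref{lem:green}, each term $A_\nu W_\theta(\ell_\nu)$ of $F$ has a limit. The ratio of the corresponding terms of $F^\star$ and $F$ is
\begin{equation}\label{eq:termratio}
\frac{A^\star_\nu W_\theta(\ell_\nu-\delta_z)}{A_\nu W_\theta(\ell_\nu)}=\frac{\ii\,e^{-\ii\theta(z)}\exp\big(2\ell_\nu(g(z,\cdot))-g(z,z)\big)}{r(z)\prod_j|z-v_j|^{\nu_j}}.
\end{equation}
In Lemma \ref{lem:green}, $R(z,\cdot)$ and its gradient tend to zero uniformly on the paths and points of $\ell_\nu$. So we may replace $g(z,\cdot)$ by $\log|\cdot-\tilde z|$, and the last exponential in \eqref{eq:termratio} is asymptotic to
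\[
\frac1{|z-\tilde z|}\prod_a\frac{z_a-\tilde z}{w_a-\tilde z}\prod_j|v_j-\tilde z|^{\nu_j}=-\frac{z-\tilde z}{|z-\tilde z|}\,r(\tilde z)\prod_j|\tilde z-v_j|^{\nu_j}.
\]
The direction of $z-\tilde z$ tends to the inner normal $\ii\tau$. Thus \eqref{eq:termratio} tends to $\tau e^{-\ii\theta(\zeta)}$, and we obtain
\begin{equation}\label{eq:bc}
F^\star=\tau F\ \text{ on wired arcs},\qquad F^\star=-\tau F\ \text{ on free arcs}.
\end{equation}
This gives (a) for $f$.

\medskip
\emph{Condition} (b). Let $z\to v_j$. The terms of $F$ with $\nu_j=1$ and the terms of $F^\star$ with $\nu_j=-1$ tend to zero. Pair each $\nu$ having $\nu_j=-1$ with the vector $\nu'$ obtained by flipping $\nu_j$. Then $\ell_{\nu'}=\ell_\nu+\delta_{v_j}$, so $\chi(\ell_{\nu'}-\delta_z)$ and $\chi(\ell_\nu)$ have the same limit. Also
\[
\frac{A_{\nu'}}{A_\nu}=-(z-v_j)\,r(v_j)\prod_{k\ne j}|v_j-v_k|^{\nu_k},\qquad\text{so that}\qquad\frac{A^\star_{\nu'}}{A_\nu}\sim-\ii\,\frac{z-v_j}{|z-v_j|}.
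\]
Hence, if $\alpha$ is the limit of $(z-v_j)^{1/2}F$, then $(z-v_j)^{1/2}\overline{F^\star}\to\ii\bar\alpha$. The limit for $f$ is $\bar\eta\alpha+\ii\eta\bar\alpha$, which lies in $e^{\ii\pi/4}\R$.

\medskip
\emph{Condition} (c). Let $C$ be a free arc running from $b$ to $b'$, with $h$ and $L$ as in Lemma \ref{lem:shift}. Since $e^{L(z)}=(z-b')/(z-b)$, a branch of $\sqrt{(z-b)(z-b')}$ is
\[
q(z)=(z-b)e^{L(z)/2}=(z-b')e^{-L(z)/2}.
\]
We have $\ell_\nu(L)=L(z)+\kappa$, where
\[
\kappa=\sum_{a\ge2}L(z_a)-\sum_{a\geq1}L(w_a)+\frac12\sum_j\nu_jL(v_j)=\int_Cd\log A_\nu
\]
by \eqref{eq:Az}. So $A_\nu(b')=e^\kappa A_\nu(b)$, for the continuation along $C$.

The set $\Inst$ splits into pairs $\{\theta,\theta'\}$ with $\theta'=\theta+2\pi h$. For fixed $\nu$, one pair contributes to $qF$ the amount
\[
A_\nu(z)\Big[(z-b)\,e^{-\kappa/2}\,U^+_\theta(\ell_\nu)+(z-b')\,e^{\kappa/2}\,U^-_{\theta'}(\ell_\nu)\Big].
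\]
By Lemma \ref{lem:shift}, both summands are continuous up to the closed arc. If $\ell$ denotes $\ell_\nu$ at $z=b$, then $\ell_\nu=\ell+\lambda_C$ at $z=b'$. The values of the contribution at $b$ and at $b'$ are therefore
\[
(b-b')\,e^{\kappa/2}A_\nu(b)\,U^-_{\theta'}(\ell)\qquad\text{and}\qquad(b'-b)\,e^{\kappa/2}A_\nu(b)\,U^+_\theta(\ell+\lambda_C).
\]
They are opposite by \eqref{eq:shift}. So $qF$ has opposite limits at $b$ and $b'$.

By \eqref{eq:anti} and Lemma \ref{lem:green}, each term of $\overline{F^\star}$ is $\exp(\ii\lambda_{\gamma_1}(\theta))$ times a function continuous up to the closed arc. The same holds for the corresponding term of $F$, with a non-vanishing function. Hence $q\overline{F^\star}$ also has limits at $b$ and $b'$. On $C$, \eqref{eq:bc} gives
\[
q\,\overline{F^\star}=-\frac{q}{\tau\bar q}\;\overline{qF}.
\]
The factor $q/(\tau\bar q)$ is constant on $C$, because $(z-b)(z-b')/\tau$ has constant argument on a circular arc from $b$ to $b'$. So the limits of $q\overline{F^\star}$ are opposite too, and (c) follows.
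\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:det}]
We use induction on $m$, starting from $F_0=\hat S$. Let $\rho_c$ be the residue of $F$ at $w_c$, on the sheet of $D$. By Lemma \ref{lem:adm} and (I2), the spinor
\[
\bar\eta F+\eta\overline{F^\star}-\sum_cf^{[\eta\bar\rho_c]}_{w_c}
\]
is admissible and has no poles. By Lemma \ref{lem:unique}, it vanishes for every $\eta$. Taking the coefficient of $\bar\eta$, we get
\begin{equation}\label{eq:row}
F(z)=\sum_c\rho_c\,K(z,w_c).
\end{equation}
The residue of the Cauchy determinant at $z_1=w_c$ is $(-1)^{c+1}$ times the minor without row $1$ and column $c$. As $D$ is simply connected, the points $z_1$ and $w_c$ cancel from $\ell_\nu$ and from the other factors of $A_\nu$ when they coincide. Thus $\rho_c$ is $(-1)^{c+1}$ times $F_{m-1}$ evaluated at the remaining points. By the induction hypothesis, \eqref{eq:row} is the expansion of $\hat S\det[K(z_a,w_c)]$ along its first row.
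\end{proof}

\section{Concluding the proof}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{th:core}]
Choose $D$ to contain $w_1,\dots,w_m$. Take each $z_a$ close to $w_a$, and let $\gamma_a$ be the segment joining them. We multiply the identity of Proposition \ref{prop:det} by $\prod_a(z_a-w_a)$, and apply $\pa_{z_1}\dots\pa_{z_m}$ at $z_a=w_a$.

On the right, row $a$ of the matrix $[(z_a-w_a)K(z_a,w_c)]$ depends only on $z_a$. By (I2), its derivative has the entries $K(w_a,w_c)$ for $c\ne a$, and $0$ for $c=a$. The resulting matrix is antisymmetric, so by (I3) we obtain
\begin{equation}\label{eq:right}
\hat S\,\big(\Pf[K(w_a,w_c)]\big)^2=2^{-m}\,\hat S\,\ccor{\psi_{w_1}\dots\psi_{w_m}\Sigma}^2/S^2.
\end{equation}

For the left side, put $\Lambda(z,x)=\log|z-x|$. For charges with disjoint supports, let
\[
E(\ell_1,\dots,\ell_{m+n})=\exp\Big(2\sum_{a<c}\Lambda[\ell_a,\ell_c]\Big)\,\chi\Big(\sum_a\ell_a\Big).
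\]
For $a\neq c$ we have
\[
e^{2\Lambda[\lambda_{\gamma_a},\lambda_{\gamma_c}]}=\frac{(z_a-z_c)(w_a-w_c)}{(z_a-w_c)(w_a-z_c)},\qquad
e^{\nu_j\Lambda[\lambda_{\gamma_a},\delta_{v_j}]}=\Big(\frac{z_a-v_j}{w_a-v_j}\Big)^{\nu_j/2}.
\]
So \eqref{eq:cauchy} gives
\begin{equation}\label{eq:left}
\prod_a(z_a-w_a)\,F_m=2^{-n/2}\sum_\nu E\big(\lambda_{\gamma_1},\dots,\lambda_{\gamma_m},\tfrac12\nu_1\delta_{v_1},\dots,\tfrac12\nu_n\delta_{v_n}\big).
\end{equation}
By \eqref{eq:Vchi}, the same sum with $t_a\delta_{x_a}$ in place of $\lambda_{\gamma_a}$ equals $\ccor{V_{t_1}(x_1)\dots V_{t_m}(x_m)\hat\Sigma}$. Therefore the part of this sum that is linear in each of the first $m$ charges is obtained by applying those charges to the function
\[
(x_1,\dots,x_m)\mapsto\pa_{t_1}\dots\pa_{t_m}\ccor{V_{t_1}(x_1)\dots V_{t_m}(x_m)\hat\Sigma}\big|_{t=0}.
\]
Since $\lambda_{\gamma_a}(u)=(z_a-w_a)\,\pa u(w_a)+O((z_a-w_a)^2)$, only this part contributes to the mixed derivative of \eqref{eq:left}. By the definition of $\hat\psi$, that derivative is
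\[
2^{-m}\ccor{\hat\psi_{w_1}\dots\hat\psi_{w_m}\hat\Sigma}.
\]
Equating it with \eqref{eq:right} proves Theorem \ref{th:core}, and with it Theorem \ref{th:main}.
\end{proof}

\begin{rem}
Since $\hat S=S^2$, the case $m=1$ of Proposition \ref{prop:det} also gives the two-fermion correlation itself, with no square root to extract:
\[
\ccor{\psi_z\psi_w\Sigma}\,\ccor{\Sigma}=2F_1(z;w).
\]
\end{rem}

\end{document}
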